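\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The minimum rank of higher inclusion matrices of sets and subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<r$ be integers and let $\F$ be a family of $\binom xr$ sets of size $r$. Keevash proved that the inclusion matrix of $\F$ against the $s$-sets has rational rank at least $\binom xs$ when $x$ is sufficiently large. We prove this for all $x\ge 16r$. The statement fails for some $x>2r-1$, so this range is best possible up to a constant factor. In the form of a bound on the Hilbert function of $\F$, the result holds over every field. We also prove the analogue of Keevash's theorem for subspaces of a vector space over $\mathbb F_q$. In particular, for large $n$, among all families of $\gb nr$ subspaces of dimension $r$, the full Grassmannian of an $n$-dimensional space is the unique minimizer of the rank over any field. This includes fields of the same characteristic as $\mathbb F_q$, where the rank itself is not known in general.
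\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\F$ be a family of $r$-subsets of $[n]$. For $0\le s\le r$, the \emph{higher inclusion matrix} $W_{r,s}^{\F}$ has a row for each $R\in\F$ and a column for each $s$-subset $S$ of $[n]$. Its $(R,S)$-entry is $1$ if $S\subseteq R$ and $0$ otherwise. We drop the superscript when $\F=\binom{[n]}r$. Wilson \cite{Wilson} determined the rank of $W_{r,s}$ over every field $K$. For $n\ge r+s$ it equals $\binom ns$ exactly when
\begin{equation}\label{full}
\binom{r-j}{s-j}\ne 0\ \text{ in } K\qquad\text{for all } 0\le j\le s.
\end{equation}

The nonzero columns of $W_{r,s}^{\F}$ are indexed by the \emph{$s$-shadow} of $\F$, that is, by the $s$-sets lying in some member of $\F$. Their number is controlled by the following form of the Kruskal--Katona theorem.

\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{lovasz}
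Let $0\le s<r$ and let $x\ge r$ be real. The $s$-shadow of a family of $\binom xr$ sets of size $r$ has at least $\binom xs$ members.
\end{theorem}

Frankl and Tokushige \cite{FT} asked how small the \emph{rank} of $W_{r,s}^{\F}$ can be, given $|\F|$. For $s=1$ and real coefficients this was settled by Ahlswede, Aydinian and Khachatrian \cite{AAK}. For general $s$, the main result is that Theorem~\ref{lovasz} remains true for ranks when the family is very large.

\begin{theorem}[Keevash \cite{Keevash}]\label{keevash}
Let $0<s<r$, and let $x$ be sufficiently large in terms of $r$ and $s$. If $\F$ is a family of $r$-sets with $|\F|=\binom xr$, then $\rank_{\mathbb Q}W_{r,s}^{\F}\ge\binom xs$. Equality holds only if $\F$ consists of all $r$-subsets of some set.
\end{theorem}

No explicit threshold is given in \cite{Keevash}. The proof rests on the \emph{resilience} of $W_{r,s}$: its rank survives the deletion of a limited number of rows. Grosu, Person and Szab\'o \cite{GPS} sharpened this property for large $n$. Plaza and Xiang \cite{PX} established resilience over arbitrary fields, and also for inclusion matrices of subspaces. This leaves open the range in which Theorem~\ref{keevash} is true, and whether the theorem itself extends to other fields and to subspaces. We address these questions here.

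Fix a field $K$. Identify sets with their characteristic vectors $(z_1,\dots,z_n)$, and let $h_s(\F)$ be the dimension of the space of functions $\F\to K$ given by polynomials of degree at most $s$. Thus $h_s(\F)$ is the Hilbert function of $\F$, and
\[
h_s(\F)=\rank_K\big[\,W_{r,0}^{\F}\mid W_{r,1}^{\F}\mid\cdots\mid W_{r,s}^{\F}\,\big].
\]
Since $W_{r,s}^{\F}W_{s,j}=\binom{r-j}{s-j}W_{r,j}^{\F}$, we have $h_s(\F)=\rank_KW_{r,s}^{\F}$ whenever \eqref{full} holds. Over every field, $h_s\big(\binom{[n]}r\big)=\binom ns$ for $s\le r\le n/2$; see \cite{Bier} or \cite[Section 2.1]{PX}. Our first main result is the following.

\begin{theorem}\label{sets}
Let $0<s<r$, let $K$ be any field, and let $\F$ be a family of $r$-sets with $|\F|=\binom xr$, where $x\ge16r$ is real. Then
\[
h_s(\F)\ge\binom xs ,
\]
with equality if and only if $x$ is an integer and $\F=\binom Xr$ for an $x$-set $X$. In particular, the same statement holds for $\rank_KW_{r,s}^{\F}$ if $K$ has characteristic zero, or more generally if $K$ satisfies \eqref{full}.
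\end{theorem}

For all $0<s<r$ and all $K$, the inequality fails for some $x>2r-1$ (see the end of Section~\ref{setcase}). Hence Theorem~\ref{sets} determines the threshold in Theorem~\ref{keevash} up to an absolute constant factor. Condition \eqref{full} is necessary for the statement about $\rank_KW_{r,s}^{\F}$, since without it the complete family violates the bound.

The case $s=1$, $K=\mathbb F_2$ concerns a problem on binary codes raised in \cite{AAK} and studied by Kramer \cite{Kramer}. The following bounds are conjectured to hold for $d\ge 2r$. Briggs and Pegden \cite{BP} proved them for $d$ sufficiently large in terms of $r$.

\begin{corollary}\label{codes}
Let $r\ge2$ and $d\ge16r$. A binary linear code of dimension $d$ and arbitrary length has at most $\binom dr$ words of weight $r$ if $r$ is odd, and at most $\binom{d+1}r$ if $r$ is even. Both bounds are attained.
\end{corollary}

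Our second main result concerns subspaces.

\begin{definition}
Let $V$ be a finite-dimensional vector space over $\mathbb F_q$, and let $\gb Vr$ be the set of its $r$-dimensional subspaces. For $\F\subseteq\gb Vr$, the matrix $W_{r,s}^{\F}(q)$ has rows indexed by $\F$ and columns indexed by $\gb Vs$, with $(R,S)$-entry $1$ if $S\subseteq R$ and $0$ otherwise. Let $w_K(n)$ be its rank over $K$ when $\dim V=n$ and $\F=\gb Vr$. For real $x$, put $\gb xj=\prod_{i=0}^{j-1}(q^x-q^i)/(q^j-q^i)$.
\end{definition}

Frumkin and Yakir \cite{FY}, extending work of Kantor \cite{Kantor}, computed $w_K(n)$ when ${\rm char}(K)$ does not divide $q$. Their formula gives $w_K(n)=\gb ns$ for all $n\ge r+s$ provided that
\begin{equation}\label{qfull}
q\ne0\ \text{ and }\ \gb{r-j}{s-j}\ne0\ \text{ in }K\qquad\text{for all }0\le j\le s.
\end{equation}
When ${\rm char}(K)$ divides $q$, Hamada \cite{Hamada} found $w_K(n)$ for $s=1$, but no general formula is known. The analogue of Theorem~\ref{lovasz} for shadows of subspaces is due to Chowdhury and Patk\'os \cite{CP}. We prove the corresponding statement for ranks.

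\begin{theorem}\label{spaces}
For every prime power $q$ and all $0<s<r$ there is a number $x_0$ with the following property. Let $K$ be any field, and let $\F\subseteq\gb Vr$ have size $\gb xr$, where $x\ge x_0$.
\begin{enumerate}
\item[(a)] If $x$ is an integer, then $\rank_KW_{r,s}^{\F}(q)\ge w_K(x)$.
\item[(b)] If $K$ satisfies \eqref{qfull}, then $\rank_KW_{r,s}^{\F}(q)\ge\gb xs$.
\end{enumerate}
In each part, equality holds if and only if $\F=\gb Ur$ for a subspace $U$ of dimension $x$.
\end{theorem}

The two proofs are quite different. For Theorem~\ref{sets} we delete a point of minimum degree, as in \cite{Keevash}. The obstacle is that the desired inequality is false for small families, so the induction has no starting point. We start instead from a slightly weaker inequality, whose error vanishes for complete families. Its main ingredient is a resilience estimate valid for all $n\ge2r$ and any number of deleted rows (Lemma~\ref{dense}). We then show that each deletion gains a little, and that these gains absorb the error as $x$ grows from $8r$ to $16r$.

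For Theorem~\ref{spaces} we first prove, by an entropy argument, that a family of small rank lies almost entirely in one subspace $U$. We then compare the rank lost through missing subspaces of $U$ with the rank gained through members outside $U$. This comparison does not require the value of $w_K(n)$.

Throughout the paper, $k=r-s$.

\section{Minimum Rank: the Set Case}\label{setcase}

\subsection{Two Estimates}

For a point $v$, let $\F_0=\{A\in\F:v\notin A\}$ and $\F_1=\{A\setminus\{v\}:v\in A\in\F\}$. For $s\ge1$ we have
\begin{equation}\label{rec}
h_s(\F)\ge h_s(\F_0)+h_{s-1}(\F_1)
\end{equation}
(compare \cite{KS, Keevash}). Indeed, restriction to $\F_0$ maps the functions of degree at most $s$ on $\F$ onto those on $\F_0$, and its kernel contains $z_vf$ for every $f$ of degree at most $s-1$. The substitution $z_i\mapsto1-z_i$ shows that $h_s$ is unchanged when every set is replaced by its complement. Also $h_r(\F)=|\F|$ for a family of $r$-sets, and $h_0(\F)=1$ if $\F\neq\emptyset$.

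Put $\rho_{r,s}(x)=\binom xs/\binom xr$.

\begin{lemma}\label{L}
Let $0\le s<r$, and define $L$ on $[1,\infty)$ by $L\big(\binom xr\big)=\binom xs$ for $x\ge r$. Then $L$ is concave, and $L(m)/m^{s/r}$ is nonincreasing.
\end{lemma}

\begin{proof}
We may assume $s>0$. Write $P(x)=\binom xs$ and $\binom xr=P(x)G(x)$. Then $1/L'=G+G'P/P'$. The functions $G$, $G'$ and $P/P'$ are positive and nondecreasing for $x\ge r$, so $L$ is concave. The second assertion follows from $\frac1s\sum_{i<s}\frac1{x-i}\le\frac1r\sum_{i<r}\frac1{x-i}$.
\end{proof}

The first estimate is exact for complete families. For $0\le\beta\le1$ put
\[
g_\beta(\delta)=\frac1{1-\beta+\beta/\delta}\quad(0<\delta\le1),\qquad g_\beta(0)=0.
\]
This function is concave in $\delta$, and for $\delta>0$ it is convex and nonincreasing in $\beta$.

\begin{lemma}\label{dense}
Let $0\le s\le r\le n/2$ with $r\ge1$, and let $\F\subseteq\binom{[n]}r$ have size $\delta\binom nr$. Then
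\[
h_s(\F)\ge\binom ns g_\alpha(\delta),\qquad\text{where }\alpha=\frac{s(n-s)}{r(n-r)}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $s=0$, $s=r$ and $\delta=0$ are immediate, so assume $0<s<r$ and $\delta>0$. Put $\sigma=s/n$ and $p=r/n$. Choose a point $v$ of minimum degree, and let $\delta_0,\delta_1$ be the densities of $\F_0,\F_1$ among the $r$-subsets and the $(r-1)$-subsets of $[n]\setminus\{v\}$. Then
\begin{equation}\label{segment}
(1-p)\delta_0+p\delta_1=\delta,\qquad 0\le\delta_1\le\delta_0\le1.
\end{equation}
The induction hypothesis applies to $h_s(\F_0)$ and $h_{s-1}(\F_1)$ with the parameters
\[
\alpha_0=\frac{s(n-1-s)}{r(n-1-r)},\qquad \alpha_1=\frac{(s-1)(n-s)}{(r-1)(n-r)}.
\]
If $n=2r$, we first replace the members of $\F_0$ by their complements. These have size $r-1\ge s$, and the value of $\alpha_0$ is unaffected. By \eqref{rec}, it remains to prove that
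\begin{equation}\label{goal}
(1-\sigma)g_{\alpha_0}(\delta_0)+\sigma g_{\alpha_1}(\delta_1)\ge g_\alpha(\delta).
\end{equation}
We need the following facts:
\begin{gather}
(1-\sigma)\alpha_0+\sigma\alpha_1=\alpha\Big(1+\frac k{n(n-1-r)}-\frac k{n(r-1)}\Big)\le\alpha,\label{f1}\\
\frac{\alpha_0}{1-\sigma}\le\frac\alpha{1-p},\qquad \sigma\alpha_1\le p\alpha,\qquad g_\alpha(1-p)\le1-\sigma.\label{f2}
\end{gather}
Here \eqref{f1} uses $n\ge2r$. The three inequalities in \eqref{f2} follow, respectively, from $1+\frac k{n-1-r}\le\big(1+\frac k{n-r}\big)^2$, from $\alpha_1\le\alpha$, and from $n-s\ge n-r$.

For fixed $\delta$, the pairs $(\delta_0,\delta_1)$ satisfying \eqref{segment} form a segment, on which the left side of \eqref{goal} is concave. So it suffices to check the endpoints. There are three cases.

If $\delta_0=\delta_1$, then \eqref{goal} follows from \eqref{f1} and convexity in $\beta$.

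If $\delta_1=0$, we need
\[
\frac1{1-\sigma}\Big(1-\alpha_0+\frac{\alpha_0}{\delta_0}\Big)\le1-\alpha+\frac\alpha{(1-p)\delta_0}.
\]
Both sides are affine functions of $1/\delta_0\ge1$. By \eqref{f2}, the inequality holds at $\delta_0=1$, and the slope on the left is at most the slope on the right.

Finally, let $\delta_0=1$ and $\delta_1=1-e$ with $0<e<1$. We need $\sigma\big(1-g_{\alpha_1}(1-e)\big)\le1-g_\alpha(1-pe)$. This is clear if $\alpha_1=0$. Otherwise, on taking reciprocals, it becomes
\[
\frac1\sigma\Big(1-\frac1{\alpha_1}+\frac1{\alpha_1e}\Big)\ge1-\frac1\alpha+\frac1{\alpha pe}.
\]
Both sides are affine in $1/e\ge1$. Again \eqref{f2} gives the inequality at $e=1$ and the required comparison of slopes.
\end{proof}

The second estimate does not depend on $n$. It is a variant of the bound of Keevash and Sudakov \cite{KS} for non-uniform families. Write $\binom y{\le j}=\sum_{i=0}^j\binom yi$.

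\begin{lemma}\label{ball}
Let $0\le s<r\le y$, and let $\F$ be a family of at most $\binom y{\le r}$ sets of size $r$. Then $h_s(\F)\ge|\F|\binom y{\le s}/\binom y{\le r}$.
\end{lemma}

\begin{proof}
Order the subsets of $[n]$ first by size and then lexicographically. Call $S$ \emph{standard} if $\prod_{i\in S}z_i$, as a function on $\F$, is not a linear combination of the monomials of earlier sets. Multiplying such a combination by a further variable shows that supersets of non-standard sets are non-standard. If $f_j$ is the number of standard $j$-sets, then $h_j(\F)=f_0+\dots+f_j$.

Put $\delta_j=f_j/\binom yj$ for $j\le r$. We claim that $\delta_j\ge\min\{1,\delta_{j+1}\}$ for $j<r$. If $f_{j+1}=\binom w{j+1}$ with $w\ge j+1$, then Theorem~\ref{lovasz} gives $\delta_j\ge\binom wj/\binom yj$. This ratio is at least $1$ when $w\ge y$, and at least $\delta_{j+1}$ when $w\le y$. The claim is trivial if $f_{j+1}=0$.

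Let $\delta=|\F|/\binom y{\le r}\le1$. By the claim, either $\delta_j\ge\delta$ for all $j\le s$, or $\delta_j<\delta$ for all $s<j\le r$. Since $f_0+\dots+f_r=\delta\binom y{\le r}$, in both cases $f_0+\dots+f_s\ge\delta\binom y{\le s}$.
\end{proof}

Together, the two estimates give the starting point of our induction.

\begin{corollary}\label{start}
Let $0<s<r$ and $8r\le x\le n$. If $\F\subseteq\binom{[n]}r$ and $|\F|\le\binom xr$, then
\[
h_s(\F)\ge|\F|\,\rho_{r,s}(x)\Big(1-\frac{28sk}{9x^2}\min\{1,n-x\}\Big).
\]
\end{corollary}

\begin{proof}
Write $\rho=\rho_{r,s}$, and suppose first that $n-x\le1$. Since $g_\alpha(\delta)/\delta$ is nonincreasing, Lemma~\ref{dense} gives $h_s(\F)\ge|\F|\rho(x)/\phi(x)$, where
\[
\phi(x)=(1-\alpha)\frac{\binom xs}{\binom ns}+\alpha\frac{\rho(x)}{\rho(n)}.
\]
The function $\phi$ is convex on $[n-1,n]$. Moreover $\phi(n)=1$, and
\[
\phi(n-1)-1=\frac{sk(2n-r-s)}{n(n-r)^2}\le\frac{2sk}{(x-r)^2}\le\frac{28sk}{9x^2}.
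\]
Hence $\phi(x)\le1+\frac{28sk}{9x^2}(n-x)$, as required.

Now suppose that $n-x\ge1$. For $x-1\le y\le x$ and $0\le j\le r$, Pascal's rule gives
\[
T_j(y):=\frac{\binom{y-1}{\le j}}{\binom yj}=\sum_{i\ge0}\ \prod_{l=0}^{2i-1}\frac{\max\{j-l,0\}}{y-j+1+l}.
\]
Each factor is at most $\xi:=r/(x-r)\le1/7$. When $j$ increases by one, each factor increases by at most $(y+1)/(y+1-r)^2\le x/(x-r)^2$. Therefore $1\le T_j\le(1-\xi^2)^{-1}\le x/(x-r)$, and
\begin{equation}\label{T}
0\le T_j-T_{j-1}\le\frac{2\xi}{(1-\xi^2)^2}\cdot\frac x{(x-r)^2}\le2\Big(\frac87\Big)^3\Big(\frac{49}{48}\Big)^2\frac r{x^2}=\frac{28r}{9x^2}.
\end{equation}
In particular $\binom{x-1}rT_r(x-1)\le\binom xr\le\binom xrT_r(x)$. So we may fix $y\in[x-1,x]$ with $\binom yrT_r(y)=\binom xr$. Lemma~\ref{L} gives $\binom xs\le\binom ysT_r^{s/r}$. By Lemma~\ref{ball}, applied with $y-1$,
\[
h_s(\F)\ge|\F|\frac{\binom ysT_s}{\binom xr}\ge|\F|\rho(x)\Big(\frac{T_s}{T_r}\Big)^{s/r}\ge|\F|\rho(x)\Big(1-\frac sr(T_r-T_s)\Big).
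\]
Summing \eqref{T} over $s<j\le r$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sets}}

Fix an integer $r_0\ge2$, and define
\[
\zeta(x)=\frac4{5r_0}\max\Big\{0,\ \frac1x-\frac1{16r_0}\Big\}.
\]
The next lemma interpolates between Corollary~\ref{start} and Theorem~\ref{sets}.

\begin{lemma}\label{decay}
Let $0\le s<r\le r_0$ and $8r_0\le x\le n$. If $\F\subseteq\binom{[n]}r$ and $|\F|\le\binom xr$, then
\begin{equation}\label{main}
h_s(\F)\ge|\F|\,\rho_{r,s}(x)(1-\eps),\qquad\text{where }\eps=sk\,\zeta(x)\min\{1,n-x\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. The case $s=0$ is trivial, so assume $s\ge1$. Since $sk\le r_0^2/4$ and $\zeta(x)\le1/(20r_0^2)$, we always have $\eps\le1/80$.

For fixed $n$, the function $\rho_{r,s}(x)(1-\eps)$ is decreasing in $x$. Indeed, $-\rho_{r,s}'/\rho_{r,s}\ge k/x$, while
\[
\Big|\frac{\partial\eps}{\partial x}\Big|\le\frac{4k}5\Big(\frac1x+\frac1{x^2}\Big)<\frac{79}{80}\cdot\frac kx
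\]
wherever the derivative exists. We may therefore decrease $x$ until $x=8r_0$ or $|\F|=\binom xr$. If $x\le8r_0+2$, then
\[
x^2\zeta(x)=\frac{64r_0^2-(x-8r_0)^2}{20r_0^2}\ge\frac{63}{20}>\frac{28}9,
\]
and \eqref{main} follows from Corollary~\ref{start}.

From now on, $x>8r_0+2$ and $|\F|=\binom xr$. Put $\tau=\min\{1,n-x\}$ and $B=\binom{x-1}{s-1}$. Choose a point $v$ of minimum degree, and write its degree as $\theta\binom{x-1}{r-1}$. The average degree is $\frac xn\binom{x-1}{r-1}$, so
\[
0\le\theta\le\frac x{x+\tau}.
\]

\medskip
\noindent\textbf{The sets avoiding $v$.} Define $x'\le n-1$ by
\[
\binom{x'}r=|\F_0|=(1-\theta)\binom xr+\theta\binom{x-1}r.
\]
The convexity of $\binom yr$ in $y$ gives $x-\theta\le x'\le x$, and Lemma~\ref{L} gives $\binom{x'}s\ge\binom xs-\theta B$. Also $\min\{1,n-1-x'\}\le\tau$ and $\zeta(x')\le\zeta(x)+\frac{4\theta}{5r_0x(x-1)}$. Using the induction hypothesis and $\binom{x'}s\le\binom xs=\frac xsB$, we obtain
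\begin{equation}\label{zero}
h_s(\F_0)\ge\Big(\binom xs-\theta B\Big)(1-\eps)-\theta B\,\frac{4k\tau}{5r_0(x-1)}.
\end{equation}

\medskip
\noindent\textbf{The sets containing $v$.} Define $x''=x-1-d$ by $\binom{x''}{r-1}=\frac x{x+\tau}\binom{x-1}{r-1}$, so that $|\F_1|\le\binom{x''}{r-1}$. The logarithmic derivative of $\binom y{r-1}$ is at least $(r-1)/x$ for $r-1\le y\le x$. Hence $0\le d\le\tau/(r-1)$, and in particular $8r_0<x-2\le x''\le n-1$. By Lemma~\ref{L},
\[
\frac{\rho_{r-1,s-1}(x'')}{\rho_{r-1,s-1}(x-1)}\ge\Big(1+\frac\tau x\Big)^{k/(r-1)}\ge1+\frac{k\tau}{(r_0-1)(x+1)}.
\]
The error term in the induction hypothesis for $\F_1$ is
\[
\eps''=(s-1)k\,\zeta(x'')\min\{1,n-x+d\}\le\frac1{80}.
\]
We have $\min\{1,n-x+d\}\le\tau r/(r-1)$, $(s-1)r/(r-1)\le s$ and $s(1+d)\le r\le r_0$. Therefore
\[
\eps''\le sk\tau\,\zeta(x'')\le\eps+\frac{4sk\tau(1+d)}{5r_0x(x-2)}\le\eps+\frac{4k\tau}{5x(x-2)}.
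\]
Since $|\F_1|\rho_{r-1,s-1}(x-1)=\theta B$, the induction hypothesis gives
\begin{equation}\label{one}
h_{s-1}(\F_1)\ge\theta B\Big(1-\eps-\frac{4k\tau}{5x(x-2)}+\frac{79k\tau}{80(r_0-1)(x+1)}\Big).
\end{equation}

\medskip
Adding \eqref{zero} and \eqref{one} and using \eqref{rec}, we find that
\begin{equation}\label{gain}
h_s(\F)\ge\binom xs(1-\eps)+\frac{\theta\tau kB}{r_0(x+1)}\,\Delta,
\end{equation}
where
\[
\Delta=\frac{79r_0}{80(r_0-1)}-\frac{4(x+1)}{5(x-1)}-\frac{4r_0(x+1)}{5x(x-2)}.
\]
As $x-2>8r_0$, the two subtracted terms have sum at most $\big(\frac45+\frac1{10}\big)\big(1+\frac1{4r_0}\big)$. Hence $\Delta>0$, and \eqref{main} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sets}]
Take $r_0=r$, and let the ground set $[n]$ be the union of the members of $\F$. Then $n\ge x$ and $\zeta(x)=0$. If $n=x$, then $\F$ is complete and $h_s(\F)=\binom xs$. If $n>x$, then $\theta>0$ and $\tau>0$ in \eqref{gain}, so $h_s(\F)>\binom xs$.
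\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{codes}]
Let $\F$ consist of the supports of the words of weight $r$. The coordinate functions on $\F$ span a space of dimension at most $d$. If $r$ is odd, their sum is the constant function $1$. So $h_1(\F)\le d$ for odd $r$, and $h_1(\F)\le d+1$ for even $r$. Now apply Theorem~\ref{sets} with $s=1$. The bounds are attained by $\mathbb F_2^d$ and by the even weight code of length $d+1$.
\end{proof}

Finally, we show that a linear lower bound on $x$ is necessary. Consider the family
\[
\F=\Big\{A\cup\{a\}:A\in\binom{[2r-2]}{r-1},\ a\in\{2r-1,2r\}\Big\},
\]
which is one of the constructions used in \cite{AAK} for $s=1$. Its size is $2\binom{2r-2}{r-1}>\binom{2r-1}r$, so $x>2r-1$. Every polynomial of degree at most $s$ agrees on $\F$ with some $f+z_{2r}f'$, where $f$ and $f'$ involve only $z_1,\dots,z_{2r-2}$ and have degrees at most $s$ and $s-1$. Hence
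\[
\rank_KW_{r,s}^{\F}\le h_s(\F)\le\binom{2r-2}s+\binom{2r-2}{s-1}=\binom{2r-1}s<\binom xs.
\]

\section{Minimum Rank: the Vector Space Case}

In this section $q$, $r$ and $s$ are fixed. Implied constants depend only on them, and not on $K$ or $V$. We write $\rk_s(\F)=\rank_KW_{r,s}^{\F}(q)$, and $\F_U=\F\cap\gb Ur$ for a subspace $U$. A \emph{point} is a $1$-dimensional subspace. The \emph{degree} of a subspace is the number of members of $\F$ containing it, and the subspace is \emph{covered} if its degree is positive.

\subsection{Stability and Resilience}

Let $J$ be a $j$-dimensional subspace with $1\le j\le s$. Let $\F-J$ consist of the members of $\F$ not containing $J$, and put $\F/J=\{R/J:J\subseteq R\in\F\}$. The columns indexed by subspaces containing $J$ vanish on $\F-J$. So the matrix is block triangular, and
\begin{equation}\label{qrec}
\rk_s(\F)\ge\rk_s(\F-J)+\rk_{s-j}(\F/J).
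\end{equation}

\begin{lemma}\label{outside}
There is $c=c(q,r)>0$ such that, for $0<s<r$ and every subspace $U$,
\[
\rk_s(\F)\ge\rk_s(\F_U)+c\,|\F\setminus\F_U|^{s/r}.
\]
In particular, $\rk_s(\F)\ge c|\F|^{s/r}$ for every nonempty $\F$ and $0\le s<r$.
\end{lemma}

\begin{proof}
The second assertion is the case $U=0$ of the first when $s>0$, and is trivial when $s=0$, provided $c\le1$. We prove the first by induction on $r$, with $c'=c(q,r-1)$.

Let $e=|\F\setminus\F_U|$. We delete the members outside $\F_U$ in stages. Suppose that $e'>0$ of them remain. Each is spanned by $r$ points outside $U$, so together they cover at least $(e')^{1/r}$ such points. One of these points has degree $b$ with $1\le b\le\gb r1e^{(r-1)/r}$. Delete the members containing it. This leaves $\F_U$ intact, and by \eqref{qrec} it lowers the rank by at least
\[
c'b^{(s-1)/(r-1)}=c'b\cdot b^{-k/(r-1)}\ge c'\gb r1^{-1}b\,e^{-k/r}.
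\]
The values of $b$ sum to $e$, which gives the result.
\end{proof}

The next lemma uses a random ordering, as is familiar from the theory of locally decodable codes \cite{KT}.

\begin{lemma}\label{peel}
Suppose that $\F$ covers at most $P$ points. Let $M$ be a positive integer, and let $\Gamma$ be a set of $s$-dimensional subspaces, each of degree at least $M\gb k1P^{k-1}$. Then the columns indexed by $\Gamma$ have rank at least $(1-\eta_M)|\Gamma|$, where $\eta_M$ depends only on $M,q,r,s$ and tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Fix $S\in\Gamma$, and take a maximal collection $R_1,\dots,R_t$ of members of $\F$ that contain $S$ and pairwise intersect in $S$. Every member containing $S$ contains one of the $t\gb k1$ subspaces of dimension $s+1$ lying between $S$ and some $R_i$. Each of these has degree at most $P^{k-1}$. Hence $t\ge M$.

Give all $s$-dimensional subspaces independent uniform labels in $[0,1]$. Call $S\in\Gamma$ \emph{good} if it has the largest label among the $s$-dimensional subspaces of some $R\in\F$. The good columns and the corresponding rows form a triangular matrix with unit diagonal, so the good columns are linearly independent. No two of the $R_i$ share an $s$-dimensional subspace other than $S$. Therefore $S$ fails to be good with probability at most
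\[
\eta_M=\int_0^1\big(1-y^{\gb rs-1}\big)^M\,dy.
\]
Taking expectations proves the lemma.
\end{proof}

We now prove a stability statement. Entropy was applied to problems of Kruskal--Katona type by Chao and Yu \cite{CY}. The last step is a version of the standard argument that an almost translation invariant distribution is close to uniform on a subgroup; compare \cite{Tao}.

\begin{lemma}\label{stable}
Let $x\to\infty$ and $Q=q^x$. Suppose that $|\F|=\gb xr$ and $\rk_s(\F)\le\gb xs$. Then there is a subspace $U$ with $|U|=(1+o(1))Q$ and $|\F\setminus\F_U|=o(Q^r)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a large subfamily has a small shadow.} Put $\gamma=Q^{-1/(2k)}$. As long as some subspace of dimension $j\in\{1,s\}$ has degree $b$ with $0<b\le\gamma Q^{r-j}$, delete the members containing it. By \eqref{qrec} and Lemma~\ref{outside}, this lowers the rank by
\[
\Omega\big(b^{(s-j)/(r-j)}\big)=\Omega\big(b\,\gamma^{-k/r}Q^{-k}\big).
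\]
The initial rank is $O(Q^s)$, so only $O(\gamma^{k/r}Q^r)=o(Q^r)$ members are deleted.

The remaining family $\G$ covers $P=O(Q/\gamma)$ points. Every $s$-dimensional subspace covered by $\G$ has degree more than $\gamma Q^k$, and $\gamma Q^k/P^{k-1}=\Omega(Q^{1/2})$. By Lemma~\ref{peel}, the number of these subspaces is at most $(1+o(1))\rk_s(\G)\le(1+o(1))\gb xs$.

\medskip
\noindent\textbf{Step 2: the vectors of a random basis are almost independent.} Let $\mathcal B\subseteq V^r$ be the set of all ordered bases of members of $\G$, and let $(X_1,\dots,X_r)$ be uniform on $\mathcal B$. Its distribution is invariant under the action of $GL(r,q)$ on ordered bases. We have $|\mathcal B|=(1+o(1))Q^r$. By Step 1, $(X_1,\dots,X_s)$ takes at most $(1+o(1))Q^s$ values.

Let $H_i$ be the conditional entropy $H(X_i\mid X_1,\dots,X_{i-1})$. By symmetry $H_1\ge\dots\ge H_r$, and
\[
H_1+\dots+H_r=r\log Q+o(1),\qquad H_1+\dots+H_s\le s\log Q+o(1).
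\]
It follows that $H_{s+1}\ge\log Q-o(1)$, and then that $H_1\le\log Q+o(1)$. Let $\mu$ be the common distribution of the $X_i$. The relative entropy of $(X_1,\dots,X_r)$ with respect to $\mu^{\otimes r}$ is $rH_1-\sum_iH_i=o(1)$. By Pinsker's inequality, these two distributions are within total variation distance $\eps$, for some positive $\eps=o(1)$.

\medskip
\noindent\textbf{Step 3: finding the subspace.} For $y\in V$, let $d(y)$ be the total variation distance between $\mu$ and its translate by $y$. Then $d(y+y')\le d(y)+d(y')$. Also $d(\lambda y)=d(y)$ for $\lambda\in\mathbb F_q^*$, because $\mu$ is invariant under nonzero scalars.

Let $Y,Y'$ be independent with distribution $\mu$. The pairs $(X_1,X_1+X_2)$ and $(X_1,X_2)$ have the same distribution. Hence $(Y,Y+Y')$ and $(Y,Y')$ are within distance $2\eps$, which says that $\mathbb E\,d(Y)\le2\eps$. Put $\eta=\sqrt{2\eps}$; we may assume $\eta<1/8$. By Markov's inequality, the set $A=\{y:d(y)\le\eta\}$ satisfies $\mu(A)\ge1-\eta$.

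Let $U=\{y:d(y)\le1/2\}$. If $y\in U$, then $\mu(A+y)\ge1/2-\eta$, so $A+y$ meets $A$, and hence $d(y)\le2\eta$. It follows that $U$ is a subspace, and $\mu(U)\ge\mu(A)\ge1-\eta$. Let $\nu$ be the uniform distribution on $U$. The convolution $\mu*\nu$ is within $2\eta$ of $\mu$ and within $\eta$ of $\nu$. So $\mu$ is within $3\eta$ of $\nu$.

By Step 2, the uniform distributions on $\mathcal B$ and on $U^r$ are therefore at distance $o(1)$. Thus $|U|^r=(1+o(1))|\mathcal B|$, and all but a proportion $o(1)$ of $\mathcal B$ lies in $U^r$. The lemma follows.
\end{proof}

The last ingredient bounds the loss of rank inside $U$. Put $\beta=\gb s1/\gb r1$. Since $\gb j1/j$ is the average of $1,q,\dots,q^{j-1}$, we have
\begin{equation}\label{beta}
\beta<s/r.
\end{equation}

\begin{lemma}\label{resil}
Let $\dim U=n$, and let $\F\subseteq\gb Ur$ have size $(1-\delta)\gb nr$.
\begin{enumerate}
\item[(a)] Over every field, $\rk_s(\F)\ge(1-\delta)w_K(n)$.
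\item[(b)] If $K$ satisfies \eqref{qfull}, $n\to\infty$ and $\delta=o(1)$, then $\rk_s(\F)\ge\big(1-(\beta+o(1))\delta\big)\gb ns$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $w_K(n)$ members of $\gb Ur$ whose rows are independent, and apply a random element of $GL(U)$ to them. The rows remain independent, and on average $(1-\delta)w_K(n)$ of them belong to $\F$.

For (b), take $V=U$ and put $N=\gb ns$. Let $\Gamma$ be the set of columns at which some vector in the right kernel of $W_{r,s}^{\F}(q)$ is nonzero. Suppose that $\dim X=r+s$ and $\gb Xr\subseteq\F$. Since $w_K(r+s)=\gb{r+s}s$, every kernel vector vanishes on $\gb Xs$. (This local use of full rank also appears in \cite{GPS}.) A random $(r+s)$-dimensional subspace $X$ contains a member of $\Gamma$ with probability at least $|\Gamma|/N$. It contains an $r$-dimensional subspace outside $\F$ with probability at most $\gb{r+s}r\delta$. Hence $|\Gamma|=O(\delta N)$.

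Put $\gamma=q^{-n/2}$. Let $\Gamma_0$ consist of those $S\in\Gamma$ whose degree is at most $\gamma\gb{n-s}k$. Lemma~\ref{peel} applies to $\Gamma\setminus\Gamma_0$ with $P=\gb n1$ and $M=\Omega(q^{n/2})$. The kernel is supported on $\Gamma$, so
\begin{equation}\label{null}
N-\rk_s(\F)\le|\Gamma_0|+o(|\Gamma|)=|\Gamma_0|+o(1)\,\delta N.
\end{equation}

It remains to bound $\sigma=|\Gamma_0|/N=O(\delta)$. For $R\in\gb Ur$, let $f(R)$ be the proportion of its $s$-dimensional subspaces that belong to $\Gamma_0$. Let $W$ be the complete inclusion matrix, regarded as a real matrix. The eigenvalues of $W^{\mathsf T}W$ are well known (see \cite{Delsarte}) to be
\[
\lambda_i=q^{ik}\gb{r-i}{s-i}\gb{n-s-i}k,\qquad0\le i\le s,
\]
where the eigenspace of $\lambda_0$ consists of the constant vectors. For $i\ge1$ we have $\lambda_i/\lambda_0\le\gb{r-i}{s-i}/\gb rs\le\beta$. Hence $\mathbb E f^2\le\sigma^2+\beta\sigma$, where $R$ is uniform on $\gb Ur$. On the other hand, the definition of $\Gamma_0$ gives $\mathbb E[f\cdot1_{R\notin\F}]\ge(1-\gamma)\sigma$. By the Cauchy--Schwarz inequality,
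\[
(1-\gamma)^2\sigma^2\le\delta(\sigma^2+\beta\sigma).
\]
Thus $\sigma\le(\beta+o(1))\delta$, and (b) follows from \eqref{null}.
\end{proof}

\subsection{Proof of Theorem \ref{spaces}}

A family of the form $\gb Ur$ gives equality in both parts. Suppose that one of the parts is false. Then there is a sequence of fields and families with $x\to\infty$, in which $\F$ is not of this form and $\rk_s(\F)$ is at most the asserted bound. In either part $\rk_s(\F)\le\gb xs$. Let $Q=q^x$, let $U$ be given by Lemma~\ref{stable}, and put
\[
n=\dim U,\qquad e=|\F\setminus\F_U|,\qquad u=\gb nr-|\F_U|,\qquad\kappa=\gb ns\Big/\gb nr.
\]
We have $q^n=(1+o(1))Q$ and $e-u=\gb xr-\gb nr$. So $e$ and $u$ are both $o(Q^r)$, and they are not both zero. Since $\kappa=O(Q^{-k})$ and $e^{k/r}=o(Q^k)$, Lemma~\ref{outside} gives, for large $x$,
\begin{equation}\label{compare}
\rk_s(\F)\ge\rk_s(\F_U)+2\kappa e.
\end{equation}

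In part (a), $x$ is an integer, so $n=x$ for large $x$ and $e=u>0$. By \eqref{compare}, Lemma~\ref{resil}(a) and $w_K(n)\le\gb ns$,
\[
\rk_s(\F)\ge w_K(n)-\kappa u+2\kappa e>w_K(n).
\]
This is a contradiction.

In part (b), regard $\gb xs$ and $\gb xr$ as polynomials in $Q$, of degrees $s$ and $r$. Cauchy's mean value theorem gives
\[
\gb xs-\gb ns=\Big(\frac sr+o(1)\Big)\kappa(e-u).
\]
Combining this with \eqref{compare} and Lemma~\ref{resil}(b), we obtain
\[
\rk_s(\F)-\gb xs\ge\Big(2-\frac sr-o(1)\Big)\kappa e+\Big(\frac sr-\beta-o(1)\Big)\kappa u.
\]
By \eqref{beta}, the right side is positive for large $x$. This contradiction completes the proof. \qed

\section{Concluding Remarks}

We have shown that the threshold for $x$ in Keevash's theorem lies between $2r-1$ and $16r$, for every $s$. We have not determined it exactly. For $s=1$ in characteristic zero, the result of \cite{AAK} shows that complete families on $n$ points are extremal for all $n\ge2r$. Does Theorem~\ref{sets} hold for all $x\ge2r$?

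If $K$ does not satisfy \eqref{full}, then Theorem~\ref{sets} concerns $h_s(\F)$ and not the single matrix $W_{r,s}^{\F}$. In that case, does $\binom{[n]}r$ still minimize $\rank_KW_{r,s}^{\F}$ among families of its size, once $n$ exceeds a constant multiple of $r$?

Finally, we have not made the number $x_0$ in Theorem~\ref{spaces} explicit, and our proof allows it to depend on $q$. Can it be taken linear in $r$ and independent of $q$, at least when $K$ has characteristic zero?

\end{document}
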